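\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}

\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Sharp moduli of fine continuity for $\BV$ functions\\
on metric spaces
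\footnote{{\it Keywords\,}: bounded variation, metric measure space, fine topology, modulus of continuity, Wiener condition, fine differentiability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a complete doubling metric measure space with a $(1,1)$-Poincar\'e inequality, $\BV$ functions obey any given modulus of continuity $\omega$, up to sets of vanishing relative $1$-capacity, at almost every point with respect to the Hausdorff measure with gauge $\omega(r)\mu(B(x,r))/r$. This measure is optimal, no Dini condition is needed, and the discarded sets satisfy Wiener-type conditions. The case $\omega\equiv 1$ strengthens Lahti's fine continuity theorem, and the case $\omega(r)=r$ gives fine differentiability without Ahlfors regularity.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure that supports a $(1,1)$-Poincar\'e inequality. A function $u\in\BV(X)$ has boundedly many approximate limit values at almost every point with respect to the codimension $1$ Hausdorff measure $\cH$, see \cite{LaSh}. Lahti \cite[Theorem 5.2]{L1} proved that at $\cH$-almost every point these values are also approached in the \emph{$1$-fine topology}, which he developed further in \cite{L2,L3}. The theorem gives no rate, either for the convergence of $u$ or for the thinness of the set that is discarded. At the other end of the scale, Lahti and Li \cite[Theorem 1.3]{LaLi} recently showed that $u$ is $1$-finely differentiable $\mu$-almost everywhere when $X$ is Ahlfors regular; see \cite{L4} for the Euclidean case.

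In this paper we prove a sharp quantitative theorem that covers the whole range between these two results. Let $\omega$ be a nondecreasing function with $\omega(r)/r$ nonincreasing, and let $\cH^\omega$ be the Hausdorff measure with gauge $\omega(r)\mu(B(x,r))/r$. We show that for $\cH^\omega$-almost every $x$ there is $L<\infty$ with the following property. If $t>L$, and $\kappa(r)$ is the relative $1$-capacity of the part of $B(x,r)$ where $u$ differs from its values at $x$ by more than $t\omega(r)$, then
\[
\lim_{r\to0}\kappa(r)=0\qquad\textrm{and}\qquad \int_0^1\kappa(r)\,\frac{d\omega(r)}{\omega(r)}<\infty .
\]
The best $L$ is zero if $\omega(0+)>0$, and otherwise it is comparable to the upper density of $\|Du\|$ with respect to the gauge. This is the content of Theorem~\ref{thm:main}. By Theorem~\ref{thm:sharp}, every $\cH^\omega$-negligible set is exceptional for some $u$.

For $\omega\equiv1$, Theorem~\ref{thm:main} contains \cite[Theorem 5.2]{L1}. It adds that the convergence holds in the mean with respect to capacity, and that the discarded set satisfies a Wiener condition for the Hausdorff content of every codimension $\theta<1$; for $\theta=1$ this is false. For $\omega(r)=r$ we deduce the theorem of Lahti and Li without Ahlfors regularity, see Corollary~\ref{cor:diff}. For other moduli, the result becomes a statement about $1$-finely open neighborhoods at the points where $\mu(B(x,r))/r$ is almost increasing in $r$. This includes all points of an Ahlfors regular space, and the restriction cannot be dropped in general, see Example~\ref{ex:weights}.

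H\"older continuity of Sobolev functions outside small sets was studied in \cite{Maly,HjKi}, and Lipschitz numbers that ignore a set of small relative capacity in each ball are used in \cite{L4,LaLi}. The usual way to obtain a rate is to sum the Poincar\'e inequality over a chain of balls. This produces the modulus $\int_0^r\omega(s)\,ds/s$, which is comparable to $\omega(r)$ for positive powers but is infinite already for $\omega(r)=1/\log(1/r)$. To our knowledge, the result for such moduli is new even in $\R^k$. We replace chaining by a strong type inequality for the \emph{peaks} of $u$, Theorem~\ref{thm:peaks}, which rests on the fact that cutting off peaks lowers the total variation. It is related in spirit to Weigt's estimate for dyadic cubes in which a level set has low density \cite[Proposition 2.5]{W}. The penalization in its proof is modeled on Ekeland's principle \cite{Ek}, and De Giorgi's method is used much as for quasiminimal sets in \cite{KKLS}.

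\section{Preliminaries}

Here we fix the notation and list the known results that will be used.

Throughout, $(X,d)$ is a complete metric space with at least two points, and $\mu$ is a Borel regular measure with $0<\mu(B(x,2r))\le C_d\mu(B(x,r))<\infty$ for all balls. We assume a $(1,1)$-Poincar\'e inequality with constants $C_P$ and $\lambda\ge1$. Then $X$ is proper and quasiconvex \cite[Theorem 4.32]{BB}. The letter $C$ stands for constants that depend only on $C_d,C_P,\lambda$. For upper gradients and the space $N^{1,1}(X)$ we refer to \cite{BB}. Balls are open and come with a center and a radius, and for $B=B(x,r)$ we write
\[
h(B)=h(x,r):=\frac{\mu(B(x,r))}{r}.
\]

A \emph{modulus} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing. It is continuous, and $\omega(ar)\le a\omega(r)$ for $a\ge1$. Using finite or countable coverings, set
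\[
\cH^\omega_R(A):=\inf\Big\{\sum_i\omega(r_i)h(x_i,r_i):\,A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\Big\}
\]
and $\cH^\omega(A):=\lim_{R\to0}\cH_R^\omega(A)$. For $\omega\equiv1$ we write $\cH_R$ and $\cH$. If $\omega(0+)>0$, then $\cH^\omega=\omega(0+)\cH$, and if $\omega(r)=r$, then $\mu\le\cH^\omega$.

Let $\nu$ be a finite Radon measure and $t>0$. The $5$-covering theorem gives
\begin{equation}\label{eq:weak}
\cH^\omega_{5R}\big(\{x:\,\nu(B(x,r))>t\omega(r)h(x,r)\textrm{ for some }r\le R\}\big)\le \frac Ct\nu(X),
\end{equation}
and, together with outer regularity, it gives for Borel sets $K$
\begin{equation}\label{eq:density}
\limsup_{r\to0}\frac{\nu(B(x,r))}{\omega(r)h(x,r)}>t\ \textrm{ for all }x\in K
\quad\Longrightarrow\quad \cH^\omega(K)\le\frac Ct\nu(K).
\end{equation}
In particular, this upper density is finite $\cH^\omega$-almost everywhere.

The total variation $\|Du\|(X)$ of $u\in L^1_{\loc}(X)$ is the infimum of $\liminf_i\int_X g_i\,d\mu$, where $g_i$ are upper gradients of locally Lipschitz functions converging to $u$ in $L^1_{\loc}(X)$. The space $\BV(X)$ consists of those $u\in L^1(X)$ for which it is finite, and $P(E,\cdot):=\|D\chi_E\|$. The following facts are from \cite{M}. The total variation is subadditive and lower semicontinuous in $L^1_{\loc}(X)$, and when finite, it localizes to a Radon measure. Bounded sequences in $\BV(X)$ have subsequences converging in $L^1_{\loc}(X)$. If $f,g\in L^1_{\loc}(X)$ have finite total variation, then for Borel sets $A$ we have the coarea formula
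\begin{equation}\label{eq:coarea}
\|Df\|(A)=\int_{\R}P(\{f>s\},A)\,ds,
\end{equation}
and by \eqref{eq:coarea} and \cite[Proposition 4.7]{M},
\begin{equation}\label{eq:lattice}
\|D\min\{f,g\}\|(X)+\|D\max\{f,g\}\|(X)\le\|Df\|(X)+\|Dg\|(X).
\end{equation}
The coarea formula also shows that
\begin{equation}\label{eq:split}
\|Df\|=\|DT\|+\|D(f-T)\|\qquad\textrm{if }\ T=\min\{(f-s)_+,b\},\ s\in\R,\ b>0.
\end{equation}
If $0\le\eta\le1$ is Lipschitz with bounded support and minimal $1$-weak upper gradient $g_\eta$, then
\begin{equation}\label{eq:leibniz}
\begin{split}
\|D(\eta f+(1-\eta)g)\|(X)\le{}&\int_X\eta\,d\|Df\|+\int_X(1-\eta)\,d\|Dg\|\\
&+\int_Xg_\eta|f-g|\,d\mu.
\end{split}
\end{equation}
To see this, apply \cite[Lemma 2.18]{BB} to optimal approximating sequences of $f$ and $g$. Their upper gradients converge weakly, as measures, to $\|Df\|$ and $\|Dg\|$.

By \cite[Theorem 4.21]{BB} and approximation, there is $q=q(C_d)>1$ such that for every ball $B=B(x,r)$, with $f_B$ denoting the mean value,
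\begin{equation}\label{eq:SP}
\Big(\frac1{\mu(B)}\int_B|f-f_B|^q\,d\mu\Big)^{1/q}\le C\,\frac{\|Df\|(B(x,2\lambda r))}{h(x,r)}.
\end{equation}
With exponent $1$ in place of $q$, this holds with $\lambda r$ in place of $2\lambda r$. In particular,
\begin{equation}\label{eq:iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,B(x,\lambda r)).
\end{equation}
Let $I_E$ be the set of points where $E$ has density $1$, and $\partial^*E$ the set where both $E$ and $X\setminus E$ have positive upper density. If $P(E,X)<\infty$, then by \cite[Theorem 5.3]{A1} and \cite[Theorem 4.6]{AMP}, for Borel sets $A$,
\begin{equation}\label{eq:per}
C^{-1}\cH(\partial^*E\cap A)\le P(E,A)\le C\cH(\partial^*E\cap A).
\end{equation}
Moreover, by \cite[Theorem 5.4]{A1} there is $\gamma=\gamma(C_d,C_P,\lambda)\in(0,1/2]$ such that both $E$ and $X\setminus E$ have lower density at least $\gamma$ at $\cH$-almost every point of $\partial^*E$.

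For $u\in\BV(X)$, let $u^\vee(x)$ be the infimum of those $t$ for which $\{u>t\}$ has density zero at $x$, and let $u^\wedge:=-(-u)^\vee$. The jump values of \cite{LaSh,L1} are the Borel functions $u^\wedge=u^1\le\ldots\le u^n=u^\vee$, $n:=\lfloor1/\gamma\rfloor$, defined as follows. For $1<l<n$, if $u^{l-1}(x)=u^\vee(x)$, then $u^l(x):=u^\vee(x)$. Otherwise $u^l(x)$ is the supremum of those $t$ for which $\{u^{l-1}(x)+\eps<u<t\}$ has density zero at $x$ for all $\eps>0$. All of them agree with $u$ $\mu$-almost everywhere. The set $Z_u$ where $u^\wedge$ or $u^\vee$ is infinite satisfies $\cH(Z_u)=0$, see \cite[Lemma 3.2]{KKST2}. If $y\notin Z_u$, the definition and induction on $l$ show that $\{|u-u^l(y)|<\eps\}$ has positive upper density at $y$ for all $\eps>0$. Hence for every finite nonempty $F\subset\R$,
\begin{equation}\label{eq:cluster}
\dist(u^l(y),F)\le(\dist(u,F))^\vee(y),\qquad y\notin Z_u,\quad l=1,\ldots,n.
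\end{equation}
By \cite[Theorem 5.3]{LaSh}, see also \cite[Proposition 5.4]{L1}, for $\cH$-almost every $x$ and all $\eps>0$,
\begin{equation}\label{eq:approx}
\{y:\,\min_l|u(y)-u^l(x)|>\eps\}\quad\textrm{has density zero at }x.
\end{equation}

The capacity $\rcapa_1(A,\Omega)$ is the infimum of $\int_Xg\,d\mu$ over the upper gradients $g$ of functions in $N^{1,1}(X)$ that are at least $1$ in $A$ and vanish outside $\Omega$. Following \cite{L1}, $A$ is \emph{$1$-thin} at $x$ if
\[
\lim_{r\to0}\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{h(x,r)}=0,
\]
and a set is \emph{$1$-finely open} if its complement is $1$-thin at each of its points. A set that is $1$-thin at $x$ has density zero there. If $A$ is $1$-thin at $x\notin A$, then $x$ has a $1$-finely open neighborhood disjoint from $A$. For these two facts see \cite[Section 3]{L2}.

We will measure relative size by Hausdorff contents. For $0\le\theta\le1$, let
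\[
\kappa_\theta(A,x,r):=\frac{r^\theta}{\mu(B(x,r))}\inf\sum_i\frac{\mu(B(x_i,r_i))}{r_i^\theta},
\]
where the infimum is over coverings of $A\cap B(x,r)$ by balls with $r_i\le r$. This quantity is subadditive in $A$, nondecreasing in $\theta$, and zero if $\cH(A)=0$. It lies between $\mu(A\cap B(x,r))/\mu(B(x,r))$ and $1$. A product of two cutoff functions shows that $\rcapa_1(B(x_i,r_i)\cap B(x,r),B(x,2r))\le Ch(x_i,r_i)$ when $r_i\le r$, and so by countable subadditivity,
\begin{equation}\label{eq:capkappa}
\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{h(x,r)}\le C\kappa_1(A,x,r).
\end{equation}
Integrals of $\kappa_\theta$ with respect to $r$ are understood as upper integrals.

\section{A strong type inequality for peaks}

The aim of this section is to estimate the set where a $\BV$ function rises above most of its nearby values, in a way that can be summed over all heights. We start with a version of the boxing inequality, proved as in \cite{KKST1}.

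\begin{lemma}\label{lem:boxing}
Let $0\le w\in\BV(X)$, let $\tau,R>0$, and let $w_\tau:=\min\{w,\tau\}$. Then
\[
\tau\,\cH_R(\{w^\vee>\tau\})\le C\big(\|Dw_\tau\|(X)+R^{-1}\|w_\tau\|_{L^1(X)}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coarea} we can choose $t\in(0,\tau)$ such that for $E:=\{w>t\}$ and $\nu:=P(E,\cdot)+R^{-1}\mu|_E$ we have $\tau\nu(X)\le\|Dw_\tau\|(X)+R^{-1}\|w_\tau\|_{L^1(X)}$. Now $\{w^\vee>\tau\}\subset I_E\cup\partial^*E$, and $\cH_R(\partial^*E)\le C\nu(X)$ by \eqref{eq:per}.

Let $y\in I_E$ and $\rho_0:=R/(5\lambda)$. If $E$ fills more than half of $B(y,\rho_0)$, then $h(y,\rho_0)\le C\nu(B(y,\rho_0))$. If not, repeated halving gives $\rho\le\rho_0$ such that the proportion of $E$ in $B(y,\rho)$ lies in $(1/(2C_d),1/2]$, and then \eqref{eq:iso} applies. In both cases $h(y,\rho)\le C\nu(B(y,\lambda\rho))$ for some $\rho\le\rho_0$. The $5$-covering theorem gives $\cH_R(I_E)\le C\nu(X)$.
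\end{proof}

\begin{lemma}\label{lem:DG}
There is $\beta=\beta(C_d,C_P,\lambda)\in(0,1/2)$ with the following property. Suppose that $f\in\BV(X)$ and $R>0$ satisfy
\begin{equation}\label{eq:submin}
\|Df\|(X)\le\|D(f-\psi)\|(X)+\tfrac12\|D\psi\|(X)+R^{-1}\|\psi\|_{L^1(X)}
\end{equation}
for all nonnegative $\psi\in\BV(X)$. If $\rho\le R$ and $\mu(B(y,\rho)\cap\{f>s\})\le\beta\mu(B(y,\rho))$, then $f\le s$ almost everywhere in $B(y,\rho/2)$.
\end{lemma}

\begin{proof}
Write $B:=B(y,\rho)$ and fix $b>0$. For $k\ge0$, let
\[
s_k:=s+(1-2^{-k})b,\qquad B_k:=B\big(y,(1+2^{-k})\rho/2\big),
\]
and let $a_k:=\mu(B_k\cap\{f>s_k\})/\mu(B)$ and $b_k:=s_{k+1}-s_k$. Given $k$, set $T:=\min\{(f-s_k)_+,b_k\}$, and take a $2^{k+2}/\rho$-Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_{k+1}$ and $\eta=0$ outside $B_k$. Put
\[
\psi:=\eta T,\qquad I:=\int_X\eta\,d\|DT\|,\qquad K:=\frac{2^{k+2}}{\rho}\int_{B_k}T\,d\mu.
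\]
Since $f-\psi=\eta(f-T)+(1-\eta)f$, we get from \eqref{eq:leibniz} and \eqref{eq:split} that
\[
\|D(f-\psi)\|(X)\le\|Df\|(X)-I+K,\qquad\|D\psi\|(X)\le I+K.
\]
Also $R^{-1}\|\psi\|_{L^1(X)}\le K$. Thus \eqref{eq:submin} gives $I\le5K$, and so
\[
\|D\psi\|(X)\le6K\le6\cdot2^{k+2}b_ka_kh(B).
\]
We have $\psi=b_k$ in $B_{k+1}\cap\{f>s_{k+1}\}$, and $\psi_B\le b_ka_k$. Hence by \eqref{eq:SP},
\[
b_ka_{k+1}^{1/q}\le\Big(\frac1{\mu(B)}\int_B\psi^q\,d\mu\Big)^{1/q}\le C_02^kb_ka_k,
\]
where $C_0=C_0(C_d,C_P,\lambda)$. Choose $\beta$ so that $C_0^q\beta^{q-1}\le2^{-q/(q-1)}$. Since $a_0\le\beta$, induction gives $a_k\le\beta2^{-kq/(q-1)}\to0$. Therefore $f\le s+b$ almost everywhere in $B(y,\rho/2)$, and $b>0$ was arbitrary.
\end{proof}

From now on $\beta$ is this constant.

\begin{definition}
Let $u\in\BV(X)$ and $\tau,R>0$. The \emph{peak set} $G_u(\tau,R)$ consists of the points $y\in X$ for which there are $\rho\in(0,R]$ and $s\in\R$ with
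\[
\mu(B(y,\rho)\cap\{u>s\})\le\beta\mu(B(y,\rho))\qquad\textrm{and}\qquad u^\vee(y)>s+\tau.
\]
\end{definition}

The peak set grows when $\tau$ decreases or $R$ increases. If $y\notin G_u(\tau,R)\cup G_{-u}(\tau,R)$ and $\rho\le R$, then for all $a\in\R$ and $b\ge0$,
\begin{equation}\label{eq:nopeak}
\frac{\mu(B(y,\rho)\cap\{|u-a|>b\})}{\mu(B(y,\rho))}\le\beta\quad\Longrightarrow\quad\max_l|u^l(y)-a|\le b+\tau.
\end{equation}

\begin{theorem}\label{thm:peaks}
Let $u\in\BV(X)$. Then
\begin{equation}\label{eq:peaks}
\sum_{j\in\Z}2^j\sup_{R>0}\cH_R(G_u(2^j,R))\le C\|Du\|(X).
\end{equation}
Moreover, $\cH_R(G_u(\tau,R))\to0$ as $R\to0$, for every $\tau>0$.
\end{theorem}

\begin{proof}
We first show that for any $v\in\BV(X)$ and $\tau,R>0$ there is $\widetilde v\in\BV(X)$ with $v-\tau\le\widetilde v\le v$, $\|v-\widetilde v\|_{L^1(X)}\le R\|Dv\|(X)$, and
\begin{equation}\label{eq:gain}
\tau\,\cH_R(G_v(\tau,R))\le C\big(\|Dv\|(X)-\|D\widetilde v\|(X)\big).
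\end{equation}
By compactness and lower semicontinuity, the functional
\[
\mathcal J(w):=\|D(v-w)\|(X)+\tfrac12\|Dw\|(X)+R^{-1}\|w\|_{L^1(X)}
\]
has a minimizer $w$ among the nonnegative functions in $\BV(X)$. Let $f:=v-w$. The inequality $\mathcal J(w)\le\mathcal J(w+\psi)$ and subadditivity show that $f$ satisfies \eqref{eq:submin}.

Let $y\in G_v(\tau,R)$, with $\rho$ and $s$ as in the definition. Since $f\le v$, Lemma~\ref{lem:DG} gives $f\le s$, that is, $w\ge v-s$, almost everywhere in $B(y,\rho/2)$. Thus $w^\vee(y)>\tau$, and we have shown that
\begin{equation}\label{eq:incl}
G_v(\tau,R)\subset\{w^\vee>\tau\}.
\end{equation}
Let $w_\tau:=\min\{w,\tau\}$ and $\widetilde v:=v-w_\tau$. Note that
\[
v-(w-\tau)_+=\min\{v,f+\tau\}\qquad\textrm{and}\qquad\widetilde v+\tau=\max\{v,f+\tau\}.
\]
The inequality $\mathcal J(w)\le\mathcal J((w-\tau)_+)$, together with \eqref{eq:split} and then \eqref{eq:lattice}, gives
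\begin{align*}
\|Df\|(X)+\tfrac12\|Dw_\tau\|(X)&+R^{-1}\|w_\tau\|_{L^1(X)}\le\|D\min\{v,f+\tau\}\|(X)\\
&\le\|Dv\|(X)+\|Df\|(X)-\|D\widetilde v\|(X).
\end{align*}
We cancel $\|Df\|(X)$. This yields the $L^1$ bound, and by \eqref{eq:incl} and Lemma~\ref{lem:boxing} it also yields \eqref{eq:gain}.

Now define
\[
V(\tau):=\inf\{\|Dv\|(X):\,v\in\BV(X),\ u-\tau\le v\le u\},
\]
so that $0\le V(\tau)\le\|Du\|(X)$. If $v$ is admissible for $V(\tau)$, then $G_u(2\tau,R)\subset G_v(\tau,R)$, and $\widetilde v$ is admissible for $V(2\tau)$. Taking the infimum over $v$ in \eqref{eq:gain}, we obtain
\[
\tau\,\cH_R(G_u(2\tau,R))\le C(V(\tau)-V(2\tau))\qquad\textrm{for every }R>0.
\]
For $\tau=2^{j-1}$, $j\in\Z$, the right-hand sides telescope, and \eqref{eq:peaks} follows.

Finally, apply \eqref{eq:gain} with $v=u$. As $R\to0$, the functions $\widetilde v$ converge to $u$ in $L^1(X)$. By lower semicontinuity, the upper limit of the right-hand side is at most zero.
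\end{proof}

\section{Thinness of the peak sets}

In this section we fix a modulus $\omega$ and $v\in\BV(X)$, and we study the peaks of height comparable to $\omega(r)$ at the scale $r$. Write
\[
W_r(t):=G_v(t\omega(r),r),\qquad r,t>0.
\]
Given $\eps,R>0$, let $J$ be the set of $j\in\Z$ such that $\eps\omega(r)<2^{j+1}$ for some $r\le R$. For $j\in J$, let $\rho_j$ be the supremum of these $r$, and let $G_j:=G_v(2^j,\rho_j)$. Then $\eps\omega(\rho_j)\le2^{j+1}$, and for $r\le R$ and $t\ge\eps$,
\begin{equation}\label{eq:block}
2^j\le t\omega(r)<2^{j+1}\quad\Longrightarrow\quad j\in J,\quad r\le\rho_j,\quad W_r(t)\subset G_j.
\end{equation}
By Theorem~\ref{thm:peaks}, therefore,
\begin{equation}\label{eq:allpeaks}
\cH^\omega_R\Big(\bigcup_{r\le R}W_r(\eps)\Big)\le\sum_{j\in J}\omega(\rho_j)\cH_{\rho_j}(G_j)\le\frac C\eps\|Dv\|(X).
\end{equation}
By the same theorem and dominated convergence, for fixed $\eps$ we have
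\begin{equation}\label{eq:M}
M(R):=R+\sum_{j\in J}2^j\cH_{\rho_j}(G_j)\to0\qquad\textrm{as }R\to0.
\end{equation}

The Wiener conditions will come from the next lemma. Its proof is a variant of the weighted covering argument in \cite[2.10.24]{Fed}.

\begin{lemma}\label{lem:sum}
Let $\Lambda$ be a Borel measure on $X\times(0,1]$ with $\int\omega(r)\,d\Lambda(z,r)<\infty$. Then for $\cH^\omega$-almost every $x\in X$,
\[
\int_{\{(z,r):\,d(x,z)<2r\}}\frac{d\Lambda(z,r)}{h(x,r)}<\infty.
\]
\end{lemma}

\begin{proof}
For each $k\ge0$, take a maximal $2^{-k}$-separated set in $X$. Partition $X\times(2^{-k-1},2^{-k}]$ into Borel sets $Y_{k,p}\subset B(p,2^{-k})\times(2^{-k-1},2^{-k}]$, where $p$ runs through that set. Let $B_{k,p}:=B(p,3\cdot2^{-k})$ and $a_{k,p}:=\Lambda(Y_{k,p})/h(B_{k,p})$. By doubling, the integral in the statement is at most $C\sum_{k,p}a_{k,p}\chi_{B_{k,p}}(x)$. Also,
\[
\sum_{k,p}a_{k,p}\,\omega(3\cdot2^{-k})h(B_{k,p})\le6\int\omega(r)\,d\Lambda(z,r)<\infty.
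\]
Let $N$ be the set of points in a fixed ball $B_0$ at which the integral diverges, and let $k_0\in\N$. For each $k$, only finitely many $B_{k,p}$ meet $B_0$. List those with $k\ge k_0$ as $B_1,B_2,\ldots$, with nonincreasing radii $r_i$ and with weights $a_i$. Then $\sum_ia_i\chi_{B_i}=\infty$ in $N$.

We choose Borel sets $S_i\subset[0,1]$ inductively. Let
\[
F_i:=[0,1]\setminus\bigcup\{S_m:\,m<i,\ B_m\cap B_i\neq\emptyset\}.
\]
If the Lebesgue measure of $F_i$ satisfies $|F_i|\le a_i$, put $S_i:=F_i$. Otherwise choose $S_i\subset F_i$ with $|S_i|=a_i$. Let $x\in N$. The sets $S_i$ with $x\in B_i$ are pairwise disjoint, so one of them has $|S_i|<a_i$, and hence $S_i=F_i$. Every $s\in[0,1]$ then lies in some $S_m$ with $m\le i$ and $B_m\cap B_i\neq\emptyset$, and for this $m$ we have $x\in3B_m$. Thus for every $s$, the balls $3B_m$ with $s\in S_m$ cover $N$. Integrating over $s$, we get
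\[
\cH^\omega_{9\cdot2^{-k_0}}(N)\le C\sum_ia_i\omega(r_i)h(B_i).
\]
The right-hand side tends to zero as $k_0\to\infty$.
\end{proof}

We say that \emph{$h$ is almost increasing at $x$} if
\begin{equation}\label{eq:AI}
\limsup_{r\to0}\,\sup_{0<s<r}\frac{h(x,s)}{h(x,r)}<\infty.
\end{equation}

\begin{proposition}\label{prop:thin}
For $\cH^\omega$-almost every $x\in X$, the following hold for all $\eps>0$.
\begin{itemize}
\item[(i)] $x\notin W_r(\eps)$ for all small $r$.
\item[(ii)] $\int_\eps^\infty\kappa_1(W_r(t),x,r)\,dt\to0$ as $r\to0$.
\item[(iii)] For all $0\le\theta<1$,
\[
\int_0^1\kappa_1(W_r(\eps),x,r)\,\frac{d\omega(r)}{\omega(r)}+\int_0^1\kappa_\theta(W_r(\eps),x,r)\,\frac{dr}r<\infty.
\]
\item[(iv)] If $\omega(0+)>0$ or \eqref{eq:AI} holds, then $\kappa_1(W^*_r,x,r)\to0$ as $r\to0$, where $W_r^*:=\bigcup_{s\le r}\big(W_s(\eps)\cap B(x,s)\big)$.
\end{itemize}
\end{proposition}

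\begin{proof}
By monotonicity, it is enough to treat one $\eps$ and one $\theta$. Fix $\sigma>0$ and $0<R\le1$. For $j\in J$, cover $G_j$ by a family $\mathcal B_j$ of balls of radius at most $\rho_j$, and put
\[
\nu_j:=\sum_{B(z,\rho)\in\mathcal B_j}h(z,\rho)\delta_z,\qquad\nu:=\sum_{j\in J}2^j\nu_j.
\]
We choose the coverings so that $\nu(X)\le M(R)$. Then
\begin{equation}\label{eq:mass}
\sum_{j\in J}\omega(\rho_j)\nu_j(X)\le2M(R)/\eps.
\end{equation}
Let $N_R$ be the union of all the balls $2B$, $B\in\bigcup_j\mathcal B_j$, and of the set of points $x$ with $\nu(B(x,2r))>\sigma\omega(r)h(x,r)$ for some $r\le R$. By \eqref{eq:mass} and \eqref{eq:weak},
\begin{equation}\label{eq:NR}
\cH^\omega_{10R}(N_R)\le C(\eps^{-1}+\sigma^{-1})M(R).
\end{equation}

Let $x\notin N_R$. Then (i) holds by \eqref{eq:block}. If $B(z,\rho)\in\mathcal B_j$ meets $B(x,r)$, then $2\rho\le d(x,z)<r+\rho$, so that $\rho<r$ and $d(x,z)<2r$. Consequently
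\begin{equation}\label{eq:ktheta}
\kappa_\theta(G_j,x,r)\le\frac1{h(x,r)}\sum_{\substack{B(z,\rho)\in\mathcal B_j\\ \rho<r,\ d(x,z)<2r}}\Big(\frac\rho r\Big)^{1-\theta}h(z,\rho),
\end{equation}
and in the same way,
\begin{equation}\label{eq:kone}
\kappa_1(G_j,x,r)\le\frac{\nu_j(B(x,2r))}{h(x,r)}.
\end{equation}
By \eqref{eq:block} and \eqref{eq:kone}, for $r\le R$ we have
\[
\int_\eps^\infty\kappa_1(W_r(t),x,r)\,dt\le\sum_{j\in J}\frac{2^j}{\omega(r)}\,\frac{\nu_j(B(x,2r))}{h(x,r)}\le\sigma.
\]

By \eqref{eq:mass}, Lemma~\ref{lem:sum} applies to each of the measures
\begin{align*}
\Lambda_1&:=\sum_{j\in J}\nu_j\otimes\chi_{(0,\rho_j]}(r)\frac{d\omega(r)}{\omega(r)},\qquad\qquad\Lambda_2:=\sum_{j\in J}\nu_j\otimes\delta_{\rho_j},\\
\Lambda_3&:=\sum_{j\in J}\sum_{B(z,\rho)\in\mathcal B_j}h(z,\rho)\delta_z\otimes\chi_{(\rho,\rho_j]}(r)\Big(\frac\rho r\Big)^{1-\theta}\frac{dr}r.
\end{align*}
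Assume that $x$ is not in any of the three resulting $\cH^\omega$-negligible sets. By \eqref{eq:block}, \eqref{eq:kone} and \eqref{eq:ktheta}, the conclusions for $\Lambda_1$ and $\Lambda_3$ show that the integrals in (iii) converge over $(0,R]$. Over $(R,1]$ they converge because $\kappa_\theta\le\kappa_1\le1$. The conclusion for $\Lambda_2$ is that the numbers $c_i:=\nu_i(B(x,2\rho_i))/h(x,\rho_i)$, $i\in J$, have a finite sum.

For (iv), let $r\le R$ and define $j=j(r)$ by $2^j\le\eps\omega(r)<2^{j+1}$. If $i\in J$ and $i<j$, then $\rho_i\le r$. By \eqref{eq:block},
\[
W^*_r\subset G_j\cup\bigcup_{i\in J,\ i<j}\big(G_i\cap B(x,\rho_i)\big),
\]
and so by \eqref{eq:kone},
\[
\kappa_1(W_r^*,x,r)\le\frac{\nu_j(B(x,2r))}{h(x,r)}+\sum_{i\in J,\ i<j}\frac{h(x,\rho_i)}{h(x,r)}\,c_i.
\]
The first term is at most $2^{-j}\sigma\omega(r)\le2\sigma/\eps$. If $\omega(0+)>0$, the sum is empty for small $r$. If $\omega(0+)=0$, then $j(r)\to-\infty$ as $r\to0$, and under \eqref{eq:AI} the sum tends to zero.

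Now consider the set of points where (i) or (iii) fails, or the upper limit in (ii) exceeds $\sigma$, or the hypothesis of (iv) holds but the upper limit there exceeds $2\sigma/\eps$. For every $R$, it is contained in $N_R$ up to an $\cH^\omega$-negligible set. By \eqref{eq:NR} and \eqref{eq:M} it is $\cH^\omega$-negligible. We finish by letting $\sigma\to0$ along a sequence.
\end{proof}

Condition \eqref{eq:AI} holds everywhere if $X$ is Ahlfors $Q$-regular, since connectedness forces $Q\ge1$. In general we have the following.

\begin{lemma}\label{lem:AI}
The function $h$ is almost increasing at $\mu$-almost every point.
\end{lemma}

\begin{proof}
Let $N$ be the set where \eqref{eq:AI} fails. It is a Borel set, since it suffices to use rational radii. Let $P(E,X)<\infty$. At $\cH$-almost every $x\in\partial^*E$, the lower density bound $\gamma$, \eqref{eq:iso}, and \eqref{eq:density} with $\omega\equiv1$ give a number $C_x<\infty$ such that for all small $s<r$,
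\[
h(x,s)\le CP(E,B(x,\lambda s))\le CP(E,B(x,\lambda r))\le C_xh(x,r).
\]
Thus $P(E,N)=0$ by \eqref{eq:per}, and then $\|Df\|(N)=0$ for all $f\in\BV(X)$ by \eqref{eq:coarea}.

Let $d'$ be the length metric, which is geodesic and satisfies $d\le d'\le Cd$. Take $f:=(k-d'(\cdot,x_0))_+$ with $x_0\in X$ and $k\in\N$. If $x\neq x_0$, $f(x)>0$ and $r$ is small, then a geodesic from $x$ to $x_0$ contains a point $y$ with $d(x,y)\le r/2$ and $f(y)=f(x)+r/2$. Since $f$ is $C$-Lipschitz, its mean oscillation in $B(x,r)$ is at least $r/C$. The Poincar\'e inequality gives $\mu(B(x,r))\le C\|Df\|(B(x,\lambda r))$. By \eqref{eq:density} with $\omega(r)=r$, it follows that $\mu(N\cap\{f>0\}\setminus\{x_0\})=0$. Varying $k$ and $x_0$, we get $\mu(N)=0$.
\end{proof}

\section{Fine continuity with a modulus}

For $u\in\BV(X)$, the deviation of the values at $y$ from those at $x$ is
\[
\Delta_u(x,y):=\max_{l_1}\min_{l_2}|u^{l_1}(y)-u^{l_2}(x)|,
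\]
which we take to be $\infty$ if $x$ or $y$ belongs to $Z_u$. In this notation, the theorem of \cite{L1} says that for $\cH$-almost every $x$, the function $\Delta_u(x,\cdot)$ has $1$-fine limit zero at $x$.

\begin{definition}
Given a modulus $\omega$ and $u\in\BV(X)$, let
\begin{align*}
A_{x,r}(t)&:=\{y\in B(x,r):\,\Delta_u(x,y)>t\omega(r)\},\\
L_\omega u(x)&:=\inf\Big\{t>0:\,\lim_{r\to0}\frac{\mu(A_{x,r}(t))}{\mu(B(x,r))}=0\Big\},\\
\Theta_\omega u(x)&:=\limsup_{r\to0}\frac{r\|Du\|(B(x,r))}{\omega(r)\mu(B(x,r))}.
\end{align*}
\end{definition}

For $t<L_\omega u(x)$, the sets $A_{x,r}(t)$ are not even small in measure. So $L_\omega u(x)$ is the smallest constant for which the following theorem, our main result, could hold.

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus and let $u\in\BV(X)$. Then for $\cH^\omega$-almost every $x\in X$, the number $L:=L_\omega u(x)$ is finite and the following hold.
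\begin{itemize}
\item[(a)] If $\omega(0+)>0$, then $L=0$. If $\omega(0+)=0$, then $u^\wedge(x)=u^\vee(x)$ and
\[
C^{-1}\Theta_\omega u(x)\le L\le C\Theta_\omega u(x).
\]
\item[(b)] We have
\[
\lim_{r\to0}\int_L^\infty\kappa_1(A_{x,r}(t),x,r)\,dt=0.
\]
In particular, for every $t>L$,
\[
\lim_{r\to0}r\,\frac{\rcapa_1(A_{x,r}(t),B(x,2r))}{\mu(B(x,r))}=0.
\]
\item[(c)] For every $t>L$ and $0\le\theta<1$,
\[
\int_0^1\kappa_1(A_{x,r}(t),x,r)\,\frac{d\omega(r)}{\omega(r)}<\infty,\qquad\int_0^1\kappa_\theta(A_{x,r}(t),x,r)\,\frac{dr}r<\infty.
\]
\item[(d)] If $\omega(0+)>0$, or if $h$ is almost increasing at $x$, then
\[
\inf_U\sup_{y\in U\setminus\{x\}}\frac{\Delta_u(x,y)}{\omega(d(x,y))}=L,
\]
where the infimum is over the $1$-finely open sets $U\ni x$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal V\subset\BV(X)$ be the countable family consisting of $u$, $-u$, and the functions $v_F:=\dist(u,F)-\dist(0,F)$, where $F\subset\Q$ is finite and nonempty. We consider points $x\notin Z_u$ at which $\Theta:=\Theta_\omega u(x)$ is finite, \eqref{eq:approx} holds, and the conclusions of Proposition~\ref{prop:thin} hold for all $v\in\mathcal V$. Since $\cH$-negligible sets are $\cH^\omega$-negligible, $\cH^\omega$-almost every point is of this kind.

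\emph{Step 1: the upper bound for $L$.} If $\omega(0+)>0$, then $L=0$ by \eqref{eq:approx}. For any $r,\tau>0$, the Poincar\'e inequality in $B(x,2r)$, Chebyshev's inequality, and \eqref{eq:nopeak} with $\rho=r$ give
\begin{equation}\label{eq:osc}
\max_l|u^l(y)-u_{B(x,2r)}|\le C\,\frac{\|Du\|(B(x,2\lambda r))}{h(x,r)}+\tau
\end{equation}
for all $y\in B(x,r)\setminus(G_u(\tau,r)\cup G_{-u}(\tau,r))$. This estimate is valid for every $x\in X$. Suppose that $\omega(0+)=0$, and take $\tau=\eps\omega(r)$. For small $r$, the right-hand side is at most $(C\Theta+2\eps)\omega(r)$, and by Proposition~\ref{prop:thin}(i) we may take $y=x$. Letting $r\to0$, we see that $u^\wedge(x)=u^\vee(x)$. We also see that for small $r$, the set $A_{x,r}(2C\Theta+4\eps)$ is contained in the union of the two peak sets. Their relative measure in $B(x,r)$ tends to zero by Proposition~\ref{prop:thin}(ii). Hence $L\le2C\Theta$.

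\emph{Step 2: reduction to peak sets.} We claim that for every $t_0>L$ there are $r_0>0$ and $v_1,v_2\in\mathcal V$ such that for all $r<r_0$ and $t>t_0$,
\begin{equation}\label{eq:reduce}
A_{x,r}(t)\subset Z_u\cup G_{v_1}((t-t_0)\omega(r),r)\cup G_{v_2}((t-t_0)\omega(r),r).
\end{equation}

Suppose first that $\omega(0+)=0$, and let $a:=u^\vee(x)$. Choose $t_1>L$ and $\zeta\in(0,1)$ with $(1+\zeta)t_1\le t_0$, so that $t_1\omega((1+\zeta)r)\le t_0\omega(r)$. For $y\in B(x,r)$, the set $B(y,\zeta r)\cap\{|u-a|>t_0\omega(r)\}$ is contained in $A_{x,(1+\zeta)r}(t_1)$, up to $\mu$-measure zero. By doubling and the definition of $L$, its measure is at most $\beta\mu(B(y,\zeta r))$ once $r$ is small, uniformly in $y$. Now \eqref{eq:nopeak} gives \eqref{eq:reduce} with $v_1=u$ and $v_2=-u$.

Suppose next that $\omega(0+)>0$, and let $b:=t_0\omega(0+)/3$. Choose a finite set $F\subset\Q$ within Hausdorff distance $b$ of $\{u^1(x),\ldots,u^n(x)\}$. By \eqref{eq:approx}, the set $\{\dist(u,F)>2b\}$ has density zero at $x$. So for small $r$ its proportion in $B(y,r)$ is at most $\beta$, for all $y\in B(x,r)$. If such a point $y$ lies outside $Z_u\cup G_{v_F}((t-t_0)\omega(r),r)$, then by \eqref{eq:cluster},
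\[
\Delta_u(x,y)\le b+(\dist(u,F))^\vee(y)\le3b+(t-t_0)\omega(r)\le t\omega(r).
\]
This gives \eqref{eq:reduce} with $v_1=v_2=v_F$.

\emph{Step 3: proof of \emph{(b)}, \emph{(c)} and \emph{(d)}.} Recall that $\kappa_1\le1$ and $\cH(Z_u)=0$. By \eqref{eq:reduce} and Proposition~\ref{prop:thin}(ii), the upper limit of the integral in (b) is at most $t_0+\eps-L$, for any $t_0>L$ and $\eps>0$. So the limit is zero. The second statement in (b) follows from \eqref{eq:capkappa}, since the integrand is nonincreasing in $t$. Part (c) follows from \eqref{eq:reduce} and Proposition~\ref{prop:thin}(iii).

For (d), let $L<t_0<t_2<t$ and
\[
A:=\{y\neq x:\,\Delta_u(x,y)>t\omega(d(x,y))\}.
\]
Since $\omega$ is continuous, every $y\in A\cap B(x,r)$ belongs to $A_{x,s}(t_2)$ for some $s\le r$ slightly larger than $d(x,y)$. By \eqref{eq:reduce} and Proposition~\ref{prop:thin}(iv) with $\eps=t_2-t_0$, we have $\kappa_1(A,x,r)\to0$. Thus $A$ is $1$-thin at $x$, and some $1$-finely open $U\ni x$ is disjoint from $A$. So the infimum in (d) is at most $L$. Conversely, if the supremum over some $U$ is at most $t$, then $A_{x,r}(t)\subset X\setminus U$ for all $r$. As $X\setminus U$ has density zero at $x$, we get $L\le t$.

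\emph{Step 4: the lower bound for $L$.} Let $\omega(0+)=0$, and let $C_1$ be a constant to be chosen. For rational $t>0$ and $m\in\N$, let $K$ be the Borel set of points $x$ such that $u^\wedge(x)=u^\vee(x)\in\R$, $\Theta_\omega u(x)>C_1t$, and
\[
\mu\big(B(x,r)\cap\{|u-u^\vee(x)|>t\omega(r)\}\big)\le\frac{\mu(B(x,r))}{4C_d^2}
\]
for all rational $r<1/m$. These countably many sets cover $\cH^\omega$-almost all of $\{\Theta_\omega u>C_1L_\omega u\}$, so it suffices to show that $\cH^\omega(K)=0$.

Let $x,x'\in K$ be distinct, and let $r$ be rational with $d(x,x')<r<1/(2m)$. The above sets for $B(x,r)$ and $B(x',2r)$ together fill at most half of $B(x,r)$. Hence $|u^\vee(x)-u^\vee(x')|\le3t\omega(r)$. So if $B_i$ is a ball of radius $r_i<1/(4m)$, then $u^\vee(K\cap B_i)$ lies in an interval $I_i$ of length $6t\omega(r_i)$. We now argue as in Eilenberg's inequality. We have $K\cap\partial^*\{u>s\}\subset\{u^\vee=s\}$. Thus if such balls $B_i$ cover $K$ and $r_i\le R$, then
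\[
\cH_R(K\cap\partial^*\{u>s\})\le\sum_ih(B_i)\chi_{I_i}(s).
\]
Take almost optimal coverings with $R\to0$. By \eqref{eq:coarea}, \eqref{eq:per} and Fatou's lemma, $\|Du\|(K)\le Ct\cH^\omega(K)$. On the other hand, \eqref{eq:density} gives $C_1t\cH^\omega(K)\le C\|Du\|(K)<\infty$. If $C_1=C_1(C_d,C_P,\lambda)$ is large enough, it follows that $\cH^\omega(K)=0$.
\end{proof}

\begin{remark}
For $\omega\equiv1$, parts (a) and (d) together are \cite[Theorem 5.2]{L1}. For $\omega(r)=r^s$ with $0<s\le1$, the first condition in (c) is the Wiener condition $\int_0^1\kappa_1\,dr/r<\infty$. By (a) and \eqref{eq:density}, we always have $L_\omega u=0$ outside a set of $\sigma$-finite $\cH^\omega$-measure. Multiplying by cutoff functions, one obtains the theorem, as well as Corollary~\ref{cor:diff} below, for functions in $\BV_{\loc}(\Omega)$ with $\Omega\subset X$ open.
\end{remark}

The same estimates give a uniform version, in which the constant does not depend on $\omega$.

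\begin{corollary}\label{cor:uniform}
Let $\omega$ be a modulus, $u\in\BV(X)$, and $t,R>0$. There is a set $G$ with $\cH^\omega_{10\lambda R}(G)\le C\|Du\|(X)/t$ such that
\[
|u^{l_1}(x)-u^{l_2}(y)|\le t\omega(d(x,y))
\]
for all $l_1,l_2$ and all $x,y\in X\setminus G$ with $0<d(x,y)<R$.
\end{corollary}

\begin{proof}
Let $G$ be the union of the sets $G_{\pm u}(\eps\omega(r),r)$, $r\le R$, and of the set of points $x$ with $\|Du\|(B(x,s))>\eps\omega(s)h(x,s)$ for some $s\le2\lambda R$. By \eqref{eq:allpeaks} and \eqref{eq:weak}, $\cH^\omega_{10\lambda R}(G)\le C\|Du\|(X)/\eps$. If $x,y\notin G$ and $d(x,y)<r\le R$, then \eqref{eq:osc} gives $|u^{l_1}(x)-u^{l_2}(y)|\le C\eps\omega(r)$. Let $r\to d(x,y)$ and take $\eps=t/C$.
\end{proof}

By \cite{Che}, $\mu$-almost all of $X$ is covered by countably many charts $(X_\alpha,\xi)$, where $\xi\colon X\to\R^m$ is Lipschitz. By \cite[Corollary 4.1]{DCIKS}, each $u\in\BV(X)$ has an approximate differential $du(x)\in\R^m$ at $\mu$-almost every $x\in X_\alpha$. This means that the quotient in the next statement has approximate limit zero at $x$.

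\begin{corollary}\label{cor:diff}
Let $u\in\BV(X)$, and let $\overline u$ be a representative with $u^\wedge\le\overline u\le u^\vee$ $\cH$-almost everywhere. Then for $\mu$-almost every $x\in X_\alpha$,
\[
\frac{|\overline u(y)-\overline u(x)-du(x)\cdot(\xi(y)-\xi(x))|}{d(x,y)}\to0
\]
as $y\to x$ in the $1$-fine topology.
\end{corollary}

\begin{proof}
The claim is local, so we may assume that $\xi$ has bounded support. Since $\cH$-negligible sets are $1$-thin everywhere, we may also assume that $u^\wedge\le\overline u\le u^\vee$ everywhere. Let $\omega(r)=r$ and $u_a:=u-a\cdot\xi\in\BV(X)$ for $a\in\Q^m$. By Lemma~\ref{lem:AI}, at $\mu$-almost every $x\in X_\alpha$ the conclusions of Theorem~\ref{thm:main}(a) and (d) hold for every $u_a$. Approximate differentiability gives $L_\omega u_a(x)\le|du(x)-a|\Lip(\xi)$. The numerator in the statement is at most
\[
\Delta_{u_a}(x,y)+|du(x)-a|\Lip(\xi)\,d(x,y).
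\]
Thus the $1$-fine upper limit of the quotient is at most $2|du(x)-a|\Lip(\xi)$. Now let $a\to du(x)$.
\end{proof}

\section{Sharpness}

We first show that the measure $\cH^\omega$ in Theorem~\ref{thm:main} is optimal, in every space and for every modulus.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus and let $N\subset X$. There is $u\in\BV(X)$ with $L_\omega u=\infty$ at every point of $N$ if and only if $\cH^\omega(N)=0$.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:main}. Suppose that $\cH^\omega(N)=0$. We use dyadic cubes, see \cite[Theorem 2.2]{HyKa}. These form nested partitions of $X$ into Borel sets $Q$ whose side lengths $\ell_Q$ run through a geometric sequence, and
\[
B(z_Q,4a_0\ell_Q)\subset Q\subset B(z_Q,C_0\ell_Q)
\]
for some points $z_Q$ and absolute constants $a_0,C_0>0$. We only use cubes with $\ell_Q\le1$ and $8a_0\ell_Q<\diam X$. Let
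\[
\phi_Q:=\min\Big\{1,\Big(2-\frac{d(\cdot,z_Q)}{a_0\ell_Q}\Big)_+\Big\},\qquad m(Q):=\frac{\omega(\ell_Q)\mu(Q)}{\ell_Q}.
\]
Then $\phi_Q$ vanishes outside $Q$, and $\omega(\ell_Q)\phi_Q$ has $\BV$ norm at most $Cm(Q)$. By connectedness, there is $z_Q'$ with $d(z_Q,z_Q')=3a_0\ell_Q$. The balls $B_Q^+:=B(z_Q,a_0\ell_Q)$ and $B_Q^-:=B(z'_Q,a_0\ell_Q)$ lie in $Q$ and have measure at least $c_1\mu(Q)$, where $c_1=c_1(C_d)>0$. We have $\phi_Q=1$ in $B_Q^+$ and $\phi_Q=0$ in $B_Q^-$.

Let $M>1$ be a large constant and $\zeta:=\min\{c_1/2,1/(2M)\}$. By doubling, every subset of $N$ can be covered by disjoint, arbitrarily small cubes with $\sum m(Q)$ arbitrarily small. Let $\mathcal F_1$ be such a covering of $N$ with $\sum m(Q)\le1$. Given $\mathcal F_k$, cover $N\cap Q$, for each $Q\in\mathcal F_k$, by disjoint cubes $Q'\subset Q$ with $\ell_{Q'}\le\ell_Q/2$ and $\sum m(Q')\le\zeta m(Q)$. Let $\mathcal F_{k+1}$ consist of all these cubes. Since $\omega(r)/r$ is nonincreasing, also $\sum\mu(Q')\le\zeta\mu(Q)$. If $\omega(0+)=0$, we require in addition that $M^k\omega(\ell_Q)\le1/k$ for all $Q\in\mathcal F_k$. Define
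\[
u:=\sum_{k=1}^\infty M^k\sum_{Q\in\mathcal F_k}\omega(\ell_Q)\phi_Q.
\]
Since $\sum_kM^k\zeta^{k-1}<\infty$, we have $u\in\BV(X)$.

Let $x\in N$, and let $Q_k\in\mathcal F_k$ be the cube containing $x$, with side length $\ell_k$. The oscillation in $Q_k$ of the first $k-1$ generations of the sum is at most
\[
C\sum_{i<k}M^i\frac{\omega(\ell_i)}{\ell_i}\ell_k\le\frac{CM^k}{M-1}\omega(\ell_k)\le\frac12M^k\omega(\ell_k),
\]
if $M$ is large enough. The generations after the $k$th vanish in the sets $E_k^\pm:=B^\pm_{Q_k}\setminus\bigcup_{Q\in\mathcal F_{k+1}}Q$, which have measure at least $c_1\mu(Q_k)/2$. So for any points $y_k^\pm\in E_k^\pm$, the difference $D_k:=u(y_k^+)-u(y_k^-)$ satisfies
\[
\tfrac12M^k\omega(\ell_k)\le D_k\le\tfrac32M^k\omega(\ell_k).
\]
In particular, $D_k\to\infty$ if $\omega(0+)>0$, and $D_k\to0$ otherwise.

Suppose that $L_\omega u(x)<t<\infty$. Then $F:=\{u^1(x),\ldots,u^n(x)\}\subset\R$. The sets $E_k^\pm$ fill a fixed proportion of $B(x,2C_0\ell_k)$, so for large $k$ we can choose $y_k^\pm$ with $\dist(u(y_k^\pm),F)\le Ct\omega(\ell_k)$. Then $\dist(D_k,F-F)/D_k\to0$. But $F-F$ is a finite set containing $0$, and $D_k$ tends to $0$ or $\infty$, so this ratio tends to $1$. This is a contradiction.
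\end{proof}

The following example shows that the hypothesis in Theorem~\ref{thm:main}(d) cannot be omitted, and that $\theta=1$ cannot be allowed in (c).

\begin{example}\label{ex:weights}
Let $X=\R^2$ with $d\mu=|y|^{-\alpha}\,dy$, where $1\le\alpha<2$. This is an $A_1$ weight, so our assumptions hold, see \cite[Appendix A.2]{BB}. If a ball $B$ of radius $r$ contains the origin, then $h(B)$ is comparable to $r^{1-\alpha}$. Consider discs $B_k:=B(y_k,\rho_k)$ with $|y_k|=2^{-k}$ and $\rho_k\le2^{-k-2}$. They are disjoint, and $P(B_k,X)$ is comparable to $p_k:=2^{\alpha k}\rho_k$. If $B_k\subset B(0,r)$, then
\begin{equation}\label{eq:disc}
\rcapa_1(B_k,B(0,2r))\ge2\pi\min_{\rho_k/2\le s\le3r}\frac{s}{(2^{-k}+s)^\alpha}\ge C^{-1}\min\{p_k,r^{1-\alpha}\}.
\end{equation}
The first inequality follows by integrating an upper gradient along the rays from $y_k$. The second holds because the minimum is attained at an endpoint.

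First let $\alpha=3/2$ and $\omega(r)=r^{1/2}$, so that $\cH^\omega(\{0\})>0$. Take $\rho_k:=2^{-5k/4}$, which gives $p_k=2^{k/4}$, and
\[
u:=\sum_{k\ge8}k2^{-k/2}\chi_{B_k}\in\BV(X).
\]
The union of the discs has density zero at the origin, so $u^\wedge(0)=u^\vee(0)=0$ and $L_\omega u(0)=0$. For every $t$, the set $\{y:\,\Delta_u(0,y)>t|y|^{1/2}\}$ contains $B_k$ for all large $k$. Letting $k\to\infty$ in \eqref{eq:disc}, we see that this set is not $1$-thin at the origin. Thus the infimum in (d) is infinite at $x=0$.

Next let $\alpha=1$ and $\omega\equiv1$, so that $\cH(\{0\})>0$. Take an increasing sequence of integers $k_m\ge1$, let $\rho_{k_m}:=2^{-k_m-m-2}$, and let $u$ be the characteristic function of $\bigcup_mB_{k_m}$. Then $u\in\BV(X)$ and $u^\wedge(0)=u^\vee(0)=0$. By \eqref{eq:disc} and \eqref{eq:capkappa},
\[
\kappa_1(A_{0,r}(1/2),0,r)\ge C^{-1}2^{-m}\qquad\textrm{whenever }2^{1-k_m}<r\le1.
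\]
For $k_m=4^m$ we get $\int_0^1\kappa_1(A_{0,r}(1/2),0,r)\,dr/r=\infty$. If $k_m$ grows faster, the convergence in (b) becomes arbitrarily slow.
\end{example}

\begin{thebibliography}{99}

\bibitem{A1} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AMP} L. Ambrosio, M. Miranda Jr., and D. Pallara, \emph{Special functions of bounded variation in doubling metric measure spaces}, Quad. Mat. 14 (2004), 1--45.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{Che} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DCIKS} E. Durand-Cartagena, L. Ihnatsyeva, R. Korte, and M. Szuma\'nska, \emph{On Whitney-type characterization of approximate differentiability on metric measure spaces}, Canad. J. Math. 66 (2014), 721--742.

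\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{HjKi} P. Haj\l asz and J. Kinnunen, \emph{H\"older quasicontinuity of Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana 14 (1998), 601--622.

\bibitem{HyKa} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, and N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{KKST1} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen, \emph{Lebesgue points and capacities via the boxing inequality in metric spaces}, Indiana Univ. Math. J. 57 (2008), 401--430.

\bibitem{KKST2} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen, \emph{Pointwise properties of functions of bounded variation in metric spaces}, Rev. Mat. Complut. 27 (2014), 41--67.

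\bibitem{L1} P. Lahti, \emph{A notion of fine continuity for BV functions on metric spaces}, Potential Anal. 46 (2017); numbering as in arXiv:1512.02600.

\bibitem{L2} P. Lahti, \emph{A Federer-style characterization of sets of finite perimeter on metric spaces}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1612.06286.

\bibitem{L3} P. Lahti, \emph{The Choquet and Kellogg properties for the fine topology when $p=1$ in metric spaces}, J. Math. Pures Appl. 126 (2019); arXiv:1712.08027.

\bibitem{L4} P. Lahti, \emph{Generalized Lipschitz numbers, fine differentiability, and quasiconformal mappings}, arXiv preprint, 2022.

\bibitem{LaLi} P. Lahti and Y. Li, \emph{Lipschitz numbers and fine differentiability on metric measure spaces}, arXiv:2610.29359.

\bibitem{LaSh} P. Lahti and N. Shanmugalingam, \emph{Fine properties and a notion of quasicontinuity for BV functions on metric spaces}, J. Math. Pures Appl. 107 (2017); arXiv:1511.05504.

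\bibitem{Maly} J. Mal\'y, \emph{H\"older type quasicontinuity}, Potential Anal. 2 (1993), 249--254.

\bibitem{M} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{W} J. Weigt, \emph{Variation of the dyadic maximal function}, Int. Math. Res. Not. IMRN (2023); arXiv:2006.01853.

\end{thebibliography}

\end{document}
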